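\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^3}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cC}{\mathcal{C}^+}
\newcommand{\eps}{\varepsilon}
\newcommand{\bord}{\partial_\infty}
\newcommand{\QF}{\mathrm{QF}}
\newcommand{\MES}{\mathrm{MES}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sect}{\mathrm{sect}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rigidity of the marked energy spectrum]{Rigidity of the marked energy spectrum of $k$-surfaces via two divergence identities}
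\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarez, Lowe and Smith proved that, among the negatively curved metrics of sectional curvature at least $-1$ on a closed hyperbolic $3$-manifold, the hyperbolic metric is determined by the energies of its quasi-Fuchsian $k$-surfaces. We give a proof which uses no foliated Plateau problem, no invariant measure and no equidistribution. It consists of two applications of the divergence theorem, one to the Einstein tensor of the metric and one to the Newton tensor of the surface.

The argument also shows that every non-Fuchsian surface subgroup which is close enough to being Fuchsian has strictly less energy in the hyperbolic metric than in a given non-hyperbolic one. Finally, we deduce the rigid inequality for the energy entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
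A \emph{$k$-surface} in a $3$-manifold is an immersed surface whose principal curvatures are positive and have constant product $k$. Labourie \cite{Lab} showed that in negative curvature these surfaces behave in many ways like geodesics, and he asked how the closed ones are distributed according to their energy. In \cite{ALS2}, Alvarez, Lowe and Smith proved that the energies of the closed quasi-Fuchsian $k$-surfaces recognize the hyperbolic metric.

Their proof rests on the theory built in \cite{ALS1} (see also \cite{Alv} and \cite[\S1.6]{ALLS}). One foliates the sphere bundle of the unknown metric by $k$-surfaces, uniformizes the leaves to obtain an action of $\mathrm{PSL}_2(\R)$, and transfers invariant measures from one metric to the other by means of conformal currents. Ratner's measure classification and a study of the Kahn--Markovi\'c construction then provide closed surfaces converging to a measure of full support. The purpose of this paper is to prove the theorem without any of these steps.

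\subsection{The marked energy spectrum}
Let $(X,h_0)=\Hyp/\Pi$ be a closed, oriented hyperbolic $3$-manifold. Throughout the paper, $h$ is a smooth metric on $X$, and
\begin{equation}\label{eq.hyp}
-1\leq\sect_h\leq-a,\qquad 0<k<a<1,\qquad p\geq0,\qquad\kappa:=\sqrt k\ .
\end{equation}
A closed surface subgroup of $\Pi$ is \emph{$C$-quasi-Fuchsian} if its limit set is a $C$-quasicircle. We write $\QF(C)$ for the set of conjugacy classes of oriented subgroups of this kind, and $\QF$ for the union over all $C$. Each $[\Gamma]\in\QF$ is represented in $(X,h)$ by a unique closed $k$-surface $S_h(\Gamma)$. If $H$ is the average of its principal curvatures, the \emph{marked $p$-energy spectrum} is the function
\[
\MES^p_{k,h}([\Gamma]):=\int_{S_h(\Gamma)}H^p\,d\Area_h\ .
\]
The following is the main theorem of \cite{ALS2}, where it is Theorem 1.3.

\begin{theorem}[Rigidity of the marked energy spectrum]\label{th.main}
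Under the hypotheses \eqref{eq.hyp}, $\MES^p_{k,h}=\MES^p_{k,h_0}$ if and only if $h$ is hyperbolic.
\end{theorem}

We obtain it from a sharper statement.

\begin{theorem}[Domination near the Fuchsian locus]\label{th.dom}
Assume \eqref{eq.hyp}, and suppose that $h$ is not hyperbolic. There exists $\eps>0$ such that
\[
\MES^p_{k,h}\geq\MES^p_{k,h_0}\quad\text{on }\QF(1+\eps)\ .
\]
The inequality is strict for at least one class, and it is strict for every non-Fuchsian class in $\QF(1+\eps)$.
\end{theorem}

\begin{remark}
In \cite{ALS2}, domination is obtained only asymptotically.
\end{remark}

\subsection{The energy entropy}
The same estimates give the counting version \cite[Theorem 1.6]{ALS2} of Theorem \ref{th.main}. The entropy is defined in \S\ref{s.entropy}.

\begin{theorem}[Rigid inequality for the entropy]\label{th.ent}
Under the hypotheses \eqref{eq.hyp}, $\Ent^p_{k,\hat m}(X,h)\leq\Ent^p_{k,\hat m}(X,h_0)$, with equality if and only if $h$ is isometric to $h_0$.
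\end{theorem}

We do not address the results of \cite{ALS2} which compare two different energies of a single metric.

\subsection{Method and background}

\subsubsection{Two inequalities}
Let $\alpha(\Gamma):=2\pi|\chi(\Gamma)|/(1-k)$, which by the Gauss--Bonnet theorem is the area of $S_{h_0}(\Gamma)$. Let $N_U(\Gamma)$ count the translates of the limit set of $\Gamma$ which run around a fixed round annulus, described by a ``window'' $U$ (see \S\ref{ss.setting}). If $h$ is not hyperbolic, we find $U$ and $c>0$ such that, for every $\Gamma$,
\[
\MES^p_{k,h}([\Gamma])\geq\kappa^p\big(\alpha(\Gamma)+c\,N_U(\Gamma)\big)\ .
\]
This comes from the Bianchi identity. On the other hand, for every $U$ and every $\delta>0$, a Minkowski formula gives
\[
\MES^p_{k,h_0}([\Gamma])\leq\kappa^p\big(\alpha(\Gamma)+\delta\,N_U(\Gamma)\big)
\]
as soon as $\Gamma$ is close enough to being Fuchsian. Both errors are measured against the same integer $N_U(\Gamma)$. We therefore never need to compare this integer with the genus, which is what equidistribution would do. A single subgroup with $N_U(\Gamma)\geq1$ is enough.

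Besides Mostow rigidity and classical facts on convexity, quasiconformal maps and elliptic equations, the proof of Theorem \ref{th.main} uses the three results of \S\ref{ss.quoted}. The first is the existence theorem needed to define the spectrum. The other two are topological statements about the group $\Pi$ alone.

\subsubsection{Earlier work}
From \cite{ALS2} we keep the starting point, namely Gauss--Bonnet combined with $H\geq\kappa$, and the observation that almost Fuchsian $k$-surfaces in $\Hyp$ are almost umbilical. The latter is an analogue of a theorem of Seppi \cite{Sep}, and we reprove it using barriers.

The idea of enclosing a point in a polyhedron bounded by lifts of surfaces appears in Lowe's work \cite{Low} on totally geodesic hypersurfaces. Ghomi--Spruck \cite{GS} prove a related rigidity theorem for convex domains. Both papers assume an upper curvature bound and use other methods. Our integration of the Einstein tensor is in the spirit of the Pohozaev identity of Schoen \cite{Sch}, and the use of Newton tensors in Minkowski formulas is classical \cite{Rei}.

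Al Assal--Lowe \cite{AAL} and Han \cite{Han} used the Ratner--Shah theorem to show that nearly geodesic surfaces which are not totally geodesic are nearly dense. Our second inequality is a quantitative form of this phenomenon for $k$-surfaces.

\section{Quasi-Fuchsian subgroups and convex $k$-disks}

\subsection{Setting and definitions}\label{ss.setting}
The lifts of $h$ and $h_0$ to $\tilde X$ are bi-Lipschitz equivalent, so they have the same ideal boundary $\Sph$. An orientation of a quasi-Fuchsian subgroup $\Gamma$ amounts to a choice of one component $\Omega$ of the complement of its limit set. We call $\Omega$ the \emph{domain} of $\Gamma$. The domain of $\gamma\Gamma\gamma^{-1}$ is $\gamma\Omega$.

Let $\cC$ be the space of open round disks in $\Sph$. Given $\Delta^-,\Delta^+\in\cC$ with $\overline{\Delta^-}\subset\Delta^+$, we call
\[
U:=\big\{\text{Jordan domains }\Omega\ \big|\ \overline{\Delta^-}\subset\Omega,\ \ \overline\Omega\subset\Delta^+\big\}
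\]
a \emph{window}. The set $U\cap\cC$ is open and non-empty. For $\Gamma$ with domain $\Omega$, we put
\[
N_U(\Gamma):=\#\{\gamma\Gamma\in\Pi/\Gamma\ |\ \gamma\Omega\in U\}\ .
\]

\subsection{Three quoted theorems}\label{ss.quoted}
In this subsection and the next, $h$ may also be equal to $h_0$, in which case we take $a=1$.

\begin{theorem}[Labourie \cite{Lab}, see also \cite{Smi}]\label{th.lab}
Let $\Omega$ be the domain of a quasi-Fuchsian subgroup $\Gamma$. There is a unique properly embedded $k$-disk $D=D_h(\Omega)$ in $(\tilde X,h)$ which has ideal boundary $\partial\Omega$ and bounds a closed convex set $K=K_h(\Omega)$ with $\bord K=\Sph\setminus\Omega$. The quotient $S_h(\Gamma):=D/\Gamma$ is a closed surface.
\end{theorem}

By uniqueness, $\gamma D_h(\Omega)=D_h(\gamma\Omega)$ for all $\gamma\in\Pi$. We write $n$ for the outward unit normal of $K$, and $A=\nabla n$ for the shape operator of $D$. Thus $A>0$, $\det A=k$ and $H=\frac12\tr A\geq\kappa$.

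\begin{theorem}[Kahn--Markovi\'c \cite{KM1}]\label{th.km}
For every $\eps>0$, any two disjoint round circles are separated by the limit set of some $(1+\eps)$-quasi-Fuchsian subgroup of $\Pi$. Equivalently, every window contains the domain of such a subgroup.
\end{theorem}

This is the ``ubiquity'' form of the surface subgroup theorem, as recorded in \cite[\S1]{KW} and \cite[\S1]{CF}.

\begin{theorem}[Ratner \cite{Rat}, Shah \cite{Sha}]\label{th.rs}
Every closed, $\Pi$-invariant, proper subset of $\cC$ is discrete.
\end{theorem}

This form of the orbit closure theorem is \cite[Theorem 2.6]{CMN}, after \cite{MMO}. It is stated there for unoriented circles, which makes no difference. Indeed, $\Pi$ has a dense orbit in $\cC$ by Moore's ergodicity theorem, so the subset is nowhere dense, and its image under the double cover which forgets orientations is again closed and proper.

\subsection{Barriers}
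For a closed set $\Lambda\subset\Sph$, let $\CH(\Lambda)\subset\tilde X$ be its closed convex hull with respect to $h$. Let $\CH_r(\Lambda)$ be the closed $r$-neighbourhood of this hull, which is again convex. In pinched negative curvature, $\bord\CH_r(\Lambda)=\Lambda$ by \cite{And} (see also \cite[\S2.5]{Bow}). We fix $r$ by
\[
\sqrt a\tanh(\sqrt a\,r)=\kappa\ .
\]

\begin{lemma}\label{l.barrier}
With the notation of Theorem \ref{th.lab},
\[
D\subset\CH_r(\partial\Omega)\qquad\text{and}\qquad\CH(\Sph\setminus\Omega)\subset K\subset\CH_r(\Sph\setminus\Omega)\ .
\]
\end{lemma}

\begin{proof}
Since $D/\Gamma$ is compact, the distance to $Y:=\CH(\partial\Omega)$ attains its maximum $t$ over $D$ at some point $x$. Suppose that $t>0$. Let $y$ be the point of $Y$ nearest to $x$, let $v$ be the unit vector at $y$ pointing towards $x$, and let $\Sigma:=\exp_y(v^\perp)$. By convexity, $Y$ lies on one side of $\Sigma$, while the closed ball of radius $t$ about $x$ lies on the other and meets $\Sigma$ only at $y$. Hence $\rho:=d(\cdot,\Sigma)$ satisfies $\rho\leq d(\cdot,Y)$ near $x$, with equality at $x$, and $\rho|_D$ has a local maximum at $x$.

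The second fundamental form of $\Sigma$ vanishes at $y$. By comparison of Jacobi fields, $\rho$ is smooth near $x$, and $\Hess\rho\geq\sqrt a\tanh(\sqrt a\,t)$ on $(\nabla\rho)^\perp=T_xD$. The second derivative test gives $k\geq a\tanh^2(\sqrt a\,t)$, that is, $t\leq r$.

Next, $K$ contains $\CH(\Sph\setminus\Omega)$ because it is closed and convex with ideal boundary $\Sph\setminus\Omega$. Finally, a complete geodesic through a point of $K$ meets $K$ in an interval whose ends lie in $D\cup(\Sph\setminus\Omega)$. This interval is therefore contained in the convex set $\CH_r(\Sph\setminus\Omega)$.
\end{proof}

We will also use the fact that, for any closed convex set $K$ with non-empty interior and any closed ball $B$,
\begin{equation}\label{eq.area}
\Area_h(\partial K\cap B)\leq\Area_h(\partial B)\ .
\end{equation}
Indeed, the nearest point projection onto $K\cap B$ is $1$-Lipschitz, and the image of $\partial B$ contains $\partial K\cap B$.

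\section{Almost Fuchsian $k$-surfaces in the hyperbolic metric}\label{s.hyp}

In this section the metric is $h_0$, so that $\tanh r=\kappa$. We view $\Hyp$ as the hyperboloid in $\R^{3,1}$, and we write its unit tangent vectors as pairs $\nu=(x,n)\in S\Hyp$.

A unit spacelike vector $e$ defines a totally geodesic plane. The signed distance $t_e$ to this plane is given by $\sinh t_e(x)=\langle x,e\rangle$. We identify $e$ with the round disk $\Delta_e\in\cC$ bounding $\{t_e>0\}$. The level set $\{t_e=t\}$ has shape operator $\tanh(t)\,\Id$. Thus $K_e:=\{t_e\leq r\}$ is bounded by a totally umbilical $k$-disk $D_e$, whose outward normals form the fibre over $e$ of the equivariant map
\[
\mathbf e:S\Hyp\to\cC,\qquad\mathbf e(x,n):=\frac{n-\kappa x}{\sqrt{1-k}}\ .
\]

\subsection{Almost umbilical disks}

\begin{lemma}\label{l.umb}
Let $\Omega_j$ be the domain of a $(1+\eps_j)$-quasi-Fuchsian subgroup, where $\eps_j\to0$. Let $\nu_j=(x_j,n_j)$ be an outward unit normal of $D_j:=D_{h_0}(\Omega_j)$, and suppose that $\nu_j\to\nu=(x,n)$. Then
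\begin{enumerate}
\item the shape operator $A_j$ of $D_j$ at $x_j$ satisfies $\|A_j-\kappa\,\Id\|\to0$; and
\item every window containing $\mathbf e(\nu)$ contains $\Omega_j$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. By Lemma \ref{l.barrier}, the hulls $\CH(\partial\Omega_j)$ meet a fixed compact set, so the diameters of the curves $\partial\Omega_j$ are bounded below. Thus $\Omega_j$ is the image of the unit disk under a $(1+\eps_j)$-quasiconformal map sending three fixed points of the unit circle to uniformly separated points. A subsequence of these maps converges uniformly to a M\"obius map. There is therefore a round disk $\Delta_e$ such that every window containing $\Delta_e$ eventually contains $\Omega_j$.

Let $K_j:=K_{h_0}(\Omega_j)$. We claim that
\begin{equation}\label{eq.sandwich}
\overline{\Delta_{e^-}}\subset\Omega_j\ \text{ and }\ \overline{\Omega_j}\subset\Delta_{e^+}\quad\Longrightarrow\quad K_{e^+}\subset K_j\subset K_{e^-}\ .
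\end{equation}
The second inclusion follows from Lemma \ref{l.barrier}. For the first, note that $t_{e^+}$ tends to $+\infty$ at infinity along $D_j$, so it attains a minimum $t$ there. The connected set $\{t_{e^+}<t\}$ misses $D_j$. It meets $K_j$, which contains $\{t_{e^+}\leq0\}$, and so it lies in $K_j$. Its boundary touches $D_j$ from the inside, so both principal curvatures of $D_j$ at the point of contact are at most $\tanh t$. Hence $\kappa\leq\tanh t$, that is, $t\geq r$. This proves \eqref{eq.sandwich}.

Since $e^\pm$ can be taken arbitrarily close to $e$, we have $x\in D_e$. In the Klein model, near $x$, the surfaces $D_j$ are graphs over $T_xD_e$ of convex functions $\phi_j$, which converge uniformly to the strictly convex function whose graph is $D_e$. By convexity their gradients are locally bounded. They all solve one equation $\det D^2\phi=\psi(z,\phi,D\phi)$, with $\psi$ smooth and positive. For small $s>0$ and large $j$, the sets $\{\phi_j<s\}$ are relatively compact and contain a fixed neighbourhood of the origin. The interior estimates of Pogorelov and Evans--Krylov \cite[Theorems 17.19 and 17.14]{GT} therefore bound $\phi_j$ in $C^{2,\beta}$ near the origin, for some $\beta>0$.

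It follows that $D_j\to D_e$ in the $C^2$ sense near $x$. This gives (1). It also gives $e=\mathbf e(\nu)$, and hence (2).
\end{proof}

Let $\omega(\eps)$ be the supremum of $\|A-\kappa\,\Id\|$ over all the surfaces $S_{h_0}(\Gamma)$ with $[\Gamma]\in\QF(1+\eps)$. Since $S\Hyp/\Pi$ is compact, Lemma \ref{l.umb} shows that $\omega(\eps)\to0$ as $\eps\to0$.

\subsection{An upper bound for the energy}

\begin{prop}[Minkowski formula]\label{p.upper}
For every window $U$, every $p\geq0$ and every $\delta>0$, there exists $\eps>0$ such that, for all $[\Gamma]\in\QF(1+\eps)$,
\[
\MES^p_{k,h_0}([\Gamma])\leq\kappa^p\big(\alpha(\Gamma)+\delta\,N_U(\Gamma)\big)\ .
\]
\end{prop}

\begin{proof}
Write $S=D/\Gamma$ for $S_{h_0}(\Gamma)$, and take $\eps$ so small that $\omega:=\omega(\eps)\leq\kappa/2$. Constants $M_i$ will not depend on $\eps$ or $\Gamma$. The area of $S$ is $\alpha(\Gamma)$, and $H^p-\kappa^p\leq M_1(H-\kappa)$. It therefore suffices to prove that, for small $\eps$,
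\begin{equation}\label{eq.goal}
\int_S(H-\kappa)\,d\Area\leq M_2\,\omega\,N_U(\Gamma)\ .
\end{equation}

\emph{Step 1: a test field.}
Let $Z\subset\cC$ be the set of round disks having no $\Pi$-translate in $U$. It is closed, invariant and proper, hence discrete by Theorem \ref{th.rs}. Choose a smooth, locally finite partition of unity $(\varphi_i)$ on $S\Hyp$, permuted by $\Pi$, and so fine that $\mathbf e$ takes at most one value in $Z$ on the support of each $\varphi_i$. Let $e_i$ be this value, or $0$ if there is none. The map
\[
\zeta:=\sum_i\varphi_i\,e_i:S\Hyp\to\R^{3,1}
\]
is smooth and $\Pi$-equivariant, and it is constant and equal to $\mathbf e(\nu)$ near each $\nu\in\mathbf e^{-1}(Z)$. The invariant function $w:=\langle\zeta,n+x/\kappa\rangle$ is equal to $2/\sqrt{1-k}$ on $\mathbf e^{-1}(Z)$. This set thus has an open, invariant neighbourhood $O$ on which $d\zeta=0$ and $w>1$. Let $E\subset S$ be the set of points whose normal lies outside $O$.

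\emph{Step 2: the divergence theorem.}
Consider the tensor
\[
T:=\kappa A^{-1}-\Id=\kappa^{-1}(2H\,\Id-A)-\Id
\]
on $D$. It is symmetric, and it is divergence free by the Codazzi equation. Moreover,
\[
\tr T=2(H-\kappa)/\kappa,\qquad\tr(TA)=-2(H-\kappa),\qquad\|T\|\leq2\omega/\kappa\ .
\]
Evaluate $\zeta$ along the normals of $D$, and let $\zeta^\top=\zeta+\langle\zeta,x\rangle x-\langle\zeta,n\rangle n$ be its tangential part. This vector field descends to $S$, and its covariant derivative is
\[
\nabla\zeta^\top=\langle\zeta,x\rangle\,\Id-\langle\zeta,n\rangle A+(d\zeta)^\top\ .
\]
Consequently,
\[
\dv(T\zeta^\top)=\tr(T\circ\nabla\zeta^\top)=2(H-\kappa)\,w+\tr\big(T\circ(d\zeta)^\top\big)\ .
\]
Outside $E$, this is at least $2(H-\kappa)$. On $E$, we have $0\leq H-\kappa\leq\omega$, while $w$ and $(d\zeta)^\top$ are uniformly bounded, because $A$ is bounded and $S\Hyp/\Pi$ is compact. Hence $\dv(T\zeta^\top)\geq2(H-\kappa)-2M_3\,\omega\,\mathbf 1_E$ everywhere. Integrating over the closed surface $S$ yields
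\begin{equation}\label{eq.mink}
\int_S(H-\kappa)\,d\Area\leq M_3\,\omega\,\Area(E)\ .
\end{equation}

\emph{Step 3: the area of $E$.}
Every vector outside $O$ has a $\Pi$-translate in the open set $\mathbf e^{-1}(U\cap\cC)$. As $(S\Hyp\setminus O)/\Pi$ is compact, there is a compact subset $F$ of this open set whose translates cover $S\Hyp\setminus O$. Let $B\subset\Hyp$ be a ball containing the base points of $F$.

By Lemma \ref{l.umb}(2) and the compactness of $F$, if $\eps$ is small enough, then $\gamma\Omega\in U$ whenever $\gamma D$ has an outward normal in $F$. Thus $E$ is covered by the projections to $S$ of the $N_U(\Gamma)$ pieces $\gamma D\cap B$ with $\gamma\Omega\in U$. By \eqref{eq.area},
\[
\Area(E)\leq\Area(\partial B)\,N_U(\Gamma)\ .
\]
Together with \eqref{eq.mink}, this proves \eqref{eq.goal}.
\end{proof}

\section{The marked energy spectrum}

\subsection{A lower bound for the energy}
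We now return to the metric $h$ of \eqref{eq.hyp}, and consider the symmetric tensor
\[
Q:=h-\big(\mathrm{Ric}_h-\tfrac12\mathrm{Scal}_h\,h\big)\ .
\]
In dimension $3$, for every unit vector $v$,
\[
Q(v,v)=1+\sect_h(v^\perp)\ .
\]
Thus $Q$ is \emph{positive semi-definite}, and it vanishes identically only when $h$ is hyperbolic. By the contracted Bianchi identity, $Q$ is also \emph{divergence free}.

The intrinsic curvature of $S=S_h(\Gamma)$ is $k-1+Q(n,n)$. Using $H\geq\kappa$ and the Gauss--Bonnet theorem, we obtain
\begin{equation}\label{eq.gb}
\MES^p_{k,h}([\Gamma])\geq\kappa^p\Area_h(S)=\kappa^p\Big(\alpha(\Gamma)+\frac1{1-k}\int_SQ(n,n)\,d\Area_h\Big)\ .
\end{equation}

\begin{prop}[Bianchi identity]\label{p.lower}
If $h$ is not hyperbolic, then there exist a window $U$ and $c>0$ such that, for all $[\Gamma]\in\QF$,
\[
\MES^p_{k,h}([\Gamma])\geq\kappa^p\big(\alpha(\Gamma)+c\,N_U(\Gamma)\big)\ .
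\]
\end{prop}

\begin{proof}
Choose a closed ball $B_0\subset\tilde X$, with centre $o$, such that $\mu:=\int_{B_0}\tr Q>0$.

\emph{Step 1: a polyhedron.}
Choose windows $U_1,\dots,U_m$, defined by disks $\Delta_i^\pm$, such that the $\Delta_i^-$ cover $\Sph$, and such that each $\Delta_i^+$ has visual diameter less than $\pi/2$ from every point of $B_0$. Through every point of $B_0$ there then passes a geodesic with both ends outside $\Delta_i^+$, so that $B_0\subset\CH(\Sph\setminus\Delta_i^+)$. The set $\bigcap_i\CH_r(\Sph\setminus\Delta_i^-)$ has no ideal point, and so it is contained in a closed ball $B_1$.

Take any quasi-Fuchsian domains $\Omega_i\in U_i$, and let $P:=\bigcap_iK_h(\Omega_i)$. By Lemma \ref{l.barrier}, this convex set satisfies
\[
B_0\subset P\subset B_1\ .
\]
Its boundary is Lipschitz and is contained in $\bigcup_iD_h(\Omega_i)$. At almost every point of $\partial P$, the outward normal $n$ of $P$ is that of one of these disks.

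\emph{Step 2: the divergence theorem.}
The function $f:=\frac12d(o,\cdot)^2$ satisfies $\Hess f\geq h$. Since $Q\geq0$ and $\dv Q=0$,
\[
\mu\leq\int_P\langle Q,\Hess f\rangle=\int_{\partial P}Q(\nabla f,n)\leq\Big(\int_{\partial P}Q(\nabla f,\nabla f)\Big)^{1/2}\Big(\int_{\partial P}Q(n,n)\Big)^{1/2}\ .
\]
By \eqref{eq.area}, the first factor on the right is bounded in terms of $h$, $o$ and $B_1$ only. There is therefore $c_0>0$, independent of the choice of the $\Omega_i$, such that
\[
\sum_{i=1}^m\int_{D_h(\Omega_i)\cap B_1}Q(n,n)\geq mc_0\ .
\]
Hence one of the windows, which we call $U$, has the property that
\begin{equation}\label{eq.piece}
\int_{D_h(\Omega)\cap B_1}Q(n,n)\geq c_0\quad\text{for every quasi-Fuchsian domain }\Omega\in U\ .
\end{equation}
Indeed, otherwise we could choose a counterexample $\Omega_i$ in every $U_i$.

\emph{Step 3: summing over translates.}
Let $M$ be the largest number of points that a $\Pi$-orbit can have in $B_1$. Let $\Gamma$ have domain $\Omega$, and let $S=D/\Gamma$ be its $k$-surface. The pieces $\gamma D\cap B_1$, for $\gamma\Gamma\in\Pi/\Gamma$, together cover each point of $S$ at most $M$ times. Applying \eqref{eq.piece} to those with $\gamma\Omega\in U$ gives
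\[
M\int_SQ(n,n)\geq c_0\,N_U(\Gamma)\ ,
\]
and the result follows from \eqref{eq.gb}, with $c:=c_0/M$.
\end{proof}

\subsection{Proof of Theorems \ref{th.main} and \ref{th.dom}}

\begin{proof}[Proof of Theorem \ref{th.dom}]
Let $U$ and $c$ be given by Proposition \ref{p.lower}, which shows in particular that $N_U$ is finite. Let $\eps$ be given by Proposition \ref{p.upper} for $\delta=c/2$. For every $[\Gamma]\in\QF(1+\eps)$,
\[
\MES^p_{k,h}([\Gamma])-\MES^p_{k,h_0}([\Gamma])\geq\tfrac12\kappa^pc\,N_U(\Gamma)\geq0\ .
\]
By Theorem \ref{th.km}, $N_U(\Gamma)\geq1$ for some such class, and the inequality is then strict.

Finally, take $\eps$ small enough for \eqref{eq.goal} to hold, and suppose that $N_U(\Gamma)=0$. Then $H\equiv\kappa$, and so $A\equiv\kappa\,\Id$, on $S_{h_0}(\Gamma)$. The vector $n-\kappa x$ is thus constant along $D_{h_0}(\Omega)$. This disk is therefore some $D_e$, and $\Gamma$ is Fuchsian.
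\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
If $h$ is not hyperbolic, then the spectra differ by Theorem \ref{th.dom}. If $h$ is hyperbolic, then Mostow's theorem provides an isometry $(X,h)\to(X,h_0)$ homotopic to the identity. By uniqueness, it maps $S_h(\Gamma)$ to $S_{h_0}(\Gamma)$ for every $\Gamma$, and the spectra coincide.
\end{proof}

\begin{remark}
When $p=0$, we have $\MES^0_{k,h_0}=\alpha$. Theorem \ref{th.main} then follows from Proposition \ref{p.lower} and Theorem \ref{th.km} alone.
\end{remark}

\section{Counting according to energy}\label{s.entropy}

\subsection{The modified entropy}
Fix $C>1$, and identify oriented $C$-quasicircles with their domains. The \emph{conformal current} of $[\Gamma]\in\QF(C)$ is the measure
\[
\hat m(\Gamma):=\frac1{2\pi|\chi(\Gamma)|}\sum_{\gamma\Gamma\in\Pi/\Gamma}\delta_{\gamma\Omega}\ .
\]
Let $\hat m$ be the suitably normalized Haar measure of $\cC$. Let $\QF_{\hat m}(\eta)$ be the set of classes whose current is $\eta$-close to $\hat m$, for a fixed distance inducing the weak-$*$ topology. As in \cite{ALS2}, we set
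\[
\Ent^p_{k,\hat m}(X,h):=\lim_{\eta\to0}\liminf_{W\to\infty}\frac{\log\#\{[\Gamma]\in\QF_{\hat m}(\eta)\ |\ \MES^p_{k,h}([\Gamma])\leq W\}}{W\log W}\ .
\]
To estimate this quantity we use the same three counting results as \cite{ALS2}. None of them was used above.
\begin{enumerate}
\item For some $b>0$, the group $\Pi$ has at most $(bg)^{2g}$ conjugacy classes of surface subgroups of genus at most $g$ \cite{KM2}.
\item A closed, orientable surface group with $\chi<0$ has $(2+o(1))\,d\,(d!)^{|\chi|}$ subgroups of index $d$ \cite{MP}.
\item For all $\eps,\eta>0$, the set $\QF(1+\eps)\cap\QF_{\hat m}(\eta)$ is non-empty \cite[Proposition 6.1]{LN}.
\end{enumerate}

\subsection{Proof of Theorem \ref{th.ent}}
Let $\lambda_0:=2\pi\kappa^p/(1-k)$, so that $\kappa^p\alpha(\Gamma)=\lambda_0|\chi(\Gamma)|$. If $h$ is hyperbolic, then the entropies agree by Theorem \ref{th.main}. Supposing that it is not, we show that
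\[
\Ent^p_{k,\hat m}(X,h)<1/\lambda_0\leq\Ent^p_{k,\hat m}(X,h_0)\ .
\]

Let $U$ be the window of Proposition \ref{p.lower}. It is open and has positive $\hat m$-measure. There is thus $c'>0$ such that, for small $\eta$, $N_U(\Gamma)\geq c'|\chi(\Gamma)|$ on $\QF_{\hat m}(\eta)$. By Proposition \ref{p.lower}, $\MES^p_{k,h}\geq\lambda|\chi|$ on this set, where $\lambda:=\lambda_0+\kappa^pcc'$. A class of energy at most $W$ then has genus at most $1+W/(2\lambda)$, and (1) gives $\Ent^p_{k,\hat m}(X,h)\leq1/\lambda<1/\lambda_0$.

For the other inequality, choose $[\Gamma]$ as in (3). A subgroup of index $d$ in $\Gamma$ has the same current as $\Gamma$ and $d$ times its energy. An element of $\Pi$ conjugating two such oriented subgroups lies in the stabilizer of $\Omega$, in which $\Gamma$ has finite index $\ell$, say. Each conjugacy class therefore contains at most $\ell d$ of them. By (2), the lower limit defining $\Ent^p_{k,\hat m}(X,h_0)$ is, for every $\eta$, at least
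\[
\frac{|\chi(\Gamma)|}{\MES^p_{k,h_0}([\Gamma])}\geq\frac{1-k}{2\pi(\kappa+\omega(\eps))^p}\ .
\]
The right-hand side tends to $1/\lambda_0$ as $\eps\to0$, which completes the proof.\qed

\begin{thebibliography}{ALLS}

\bibitem[AAL]{AAL} F. Al Assal, B. Lowe, \emph{Asymptotically geodesic surfaces}, arXiv:2502.17303.

\bibitem[Alv]{Alv} S. Alvarez, \emph{Foliated Plateau problems, geometric rigidity and equidistribution of closed $k$-surfaces}, arXiv:2502.07626.

\bibitem[ALLS]{ALLS} S. Alvarez, T. Lefeuvre, B. Lowe, G. A. Smith, \emph{Foliated Plateau problems, surface Radon transforms, and boundary area rigidity in dimension three}, arXiv:2609.29470.

\bibitem[ALS1]{ALS1} S. Alvarez, B. Lowe, G. A. Smith, \emph{Foliated Plateau problems and asymptotic counting of surface subgroups}, arXiv:2212.13604.

\bibitem[ALS2]{ALS2} S. Alvarez, B. Lowe, G. A. Smith, \emph{Rigidity of the hyperbolic marked energy spectrum and entropy for $k$-surfaces}, arXiv:2412.14389.

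\bibitem[And]{And} M. T. Anderson, \emph{The Dirichlet problem at infinity for manifolds of negative curvature}, J. Differential Geom. 18 (1983), 701--721.

\bibitem[Bow]{Bow} B. H. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995), 229--274.

\bibitem[CMN]{CMN} D. Calegari, F. C. Marques, A. Neves, \emph{Counting minimal surfaces in negatively curved $3$-manifolds}, Duke Math. J. 171 (2022), 1615--1648; arXiv:2002.01062.

\bibitem[CF]{CF} D. Cooper, D. Futer, \emph{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic $3$-manifolds}, Geom. Topol. 23 (2019), 241--298.

\bibitem[GS]{GS} M. Ghomi, J. Spruck, \emph{Rigidity of nonpositively curved manifolds with convex boundary}, arXiv:2210.05588.

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Han]{Han} X. H. Han, \emph{Nearly geodesic surfaces are filling}, arXiv:2502.01134.

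\bibitem[KM1]{KM1} J. Kahn, V. Markovi\'c, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012), 1127--1190.

\bibitem[KM2]{KM2} J. Kahn, V. Markovi\'c, \emph{Counting essential surfaces in a closed hyperbolic three-manifold}, Geom. Topol. 16 (2012), 601--624.

\bibitem[KW]{KW} J. Kahn, A. Wright, \emph{Nearly Fuchsian surface subgroups of finite covolume Kleinian groups}, Duke Math. J. 170 (2021), 503--573.

\bibitem[Lab]{Lab} F. Labourie, \emph{Un lemme de Morse pour les surfaces convexes}, Invent. Math. 141 (2000), 239--297.

\bibitem[Low]{Low} B. Lowe, \emph{Rigidity of totally geodesic hypersurfaces in negative curvature}, arXiv:2306.01254.

\bibitem[LN]{LN} B. Lowe, A. Neves, \emph{Minimal surface entropy and average area ratio}, arXiv:2110.09451.

\bibitem[MMO]{MMO} C. T. McMullen, A. Mohammadi, H. Oh, \emph{Geodesic planes in hyperbolic $3$-manifolds}, Invent. Math. 209 (2017), 425--461.

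\bibitem[MP]{MP} T. W. M\"uller, J.-C. Puchta, \emph{Character theory of symmetric groups and subgroup growth of surface groups}, J. London Math. Soc. 66 (2002), 623--640.

\bibitem[Rat]{Rat} M. Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991), 235--280.

\bibitem[Rei]{Rei} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. 8 (1973), 465--477.

\bibitem[Sch]{Sch} R. Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. 41 (1988), 317--392.

\bibitem[Sep]{Sep} A. Seppi, \emph{Minimal discs in hyperbolic space bounded by a quasicircle at infinity}, Comment. Math. Helv. 91 (2016), 807--839.

\bibitem[Sha]{Sha} N. A. Shah, \emph{Closures of totally geodesic immersions in manifolds of constant negative curvature}, in: Group theory from a geometrical viewpoint (Trieste, 1990), World Scientific, 1991, 718--732.

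\bibitem[Smi]{Smi} G. A. Smith, \emph{On the asymptotic Plateau problem in Cartan--Hadamard manifolds}, arXiv:2107.14670.

\end{thebibliography}

\end{document}
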